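\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\proj}{proj}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}

\title{Sharp Curvature Criteria, Minimality and Uniqueness of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E(r)$ be the equilibrium manifold of a smooth pure exchange economy with $L$ goods, $M$ consumers and fixed total resources, carrying the induced Euclidean metric. Loi and Matta proved that $E(r)$ is flat if and only if every economy has a unique equilibrium price. We replace flatness by much weaker conditions. First, the equilibrium price $p$ is constant as soon as the Ricci curvature exceeds $-(1+|p|^2)^{-2}$, and this bound is sharp for all $L$ and $M$. Second, the price is constant whenever the scalar curvature and the squared length of the mean curvature vector are functionally dependent. In particular, constant scalar curvature is equivalent to uniqueness, and so is minimality. This proves the minimal-entropy conjecture of Loi and Matta for all $L$ and $M$. Third, nonnegative scalar curvature implies uniqueness when $M\le 3$. For every $M\ge4$ and $L\ge 2$ it does not: we construct preferences with multiple equilibria for which $E(r)$ is complete and has positive scalar curvature everywhere.
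\end{abstract}

\section{Introduction}

Following Debreu \cite{Debreu1970} and Balasko \cite{Balasko1988}, the equilibria of all exchange economies with given preferences and total resources $r$ can be studied as the points of a single manifold $E(r)$. Multiplicity of equilibria then appears as a folding of $E(r)$ over the space of endowments. Since $E(r)$ lies in a Euclidean space, one can ask which of its curvatures detect this folding.

Most sufficient conditions for uniqueness restrict preferences or endowments; Toda and Walsh \cite{TodaWalsh2024} survey them. The geometric approach starts instead from a theorem of Balasko \cite[Theorem 7.3.9]{Balasko1988}: if every economy with resources $r$ has a unique equilibrium, then the equilibrium price is constant, so that $E(r)$ is an affine subspace. The problem is to find weak geometric conditions that give the converse.

On the intrinsic side, the known condition is the vanishing of the whole curvature tensor. Loi and Matta \cite{LoiMatta2018} showed that it implies uniqueness with $L=2$ goods. Loi, Matta and Uccheddu \cite{LMU2022} did so with $M=2$ consumers, by computing the curvature in that case. The main theorem of Loi and Matta \cite{LoiMatta2026} covers all $L$ and $M$.

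On the extrinsic side, Loi and Matta \cite{LoiMatta2021} conjectured that uniqueness is equivalent to a minimal entropy property, which implies that $E(r)$ is a minimal submanifold. They proved this for $M=2$, and for $L=2$ under a hypothesis on the Gauss map that was removed in \cite[Theorem 2]{LoiMatta2026}. The conjecture is restated in \cite{LMU2023}. To our knowledge it has remained open whenever $L\ge3$ and $M\ge3$.

Our first aim is to show that flatness can be relaxed by a definite amount. We prove an identity that expresses the sensitivity of the equilibrium price to endowments through the Ricci curvature. It implies a gap: either $E(r)$ is flat, or its Ricci curvature is at most $-(1+|p|^2)^{-2}$ in some direction at some point, however small the variation of the price $p$ may be. This threshold is optimal for all $L$ and $M$. The identity also characterizes uniqueness and regularity of equilibrium on connected subsets of the endowment space, where the price need not be constant.

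Our second aim is to replace the curvature tensor by a single scalar equation. Let $\Scal$ be the scalar curvature and $H$ the mean curvature vector. We prove that the price is locally constant on every open set where $d\Scal\wedge d|H|^2=0$. The case $\Scal=0$ strengthens the flatness theorem of \cite{LoiMatta2026}, and the case $H=0$ settles the minimal-entropy conjecture. It is then natural to ask whether the inequality $\Scal\ge0$ is already enough. We answer this for all $L$ and $M$: it is enough exactly when there are at most three consumers.

Two ideas come from \cite{LoiMatta2026}. One is to apply the Gauss equation to the affine fibres of $E(r)$. The other, used there for $L=2$, is that curvature is a rational function along a fibre. (Balasko \cite{Balasko2012} exploits the algebraic structure of the fibres to study critical equilibria.) The new step is a limit inside one fibre, which reduces every codimension to two explicit rational functions of one variable. For $L=M=2$, our second result is closely related to the classical theorem of Beltrami and Dini on ruled Weingarten surfaces; see \cite{Kuhnel1994}.

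Section \ref{sec:setup} fixes the model, and Section \ref{sec:lemmas} contains the two lemmas on which the proofs rest. Sections \ref{sec:ricci}, \ref{sec:weingarten} and \ref{sec:nonneg} treat the Ricci bound, the functional dependence and the sign of the scalar curvature. Section \ref{sec:examples} constructs the economies that show sharpness.

\section{The equilibrium manifold and its fibres}\label{sec:setup}

There are $L\ge2$ goods and $M\ge2$ consumers, and we write $q=L-1$ and $n=M-1$. As in the papers cited above, the model is that of \cite[Chapter 2]{Balasko1988}. Consumption and endowments range over $\R^L$. Each utility function $u_i:\R^L\to\R$ is smooth and onto, with positive partial derivatives. Its upper contour sets are strictly convex and bounded from below, and their boundaries have nowhere vanishing Gaussian curvature. The demand of consumer $i$ is denoted by $f_i$.

The price vector is $P=(p,1)$ with $p\in\R^q_{++}$, and
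\[
\rho=|P|=\sqrt{1+|p|^2}.
\]
An economy $\omega\in\Omega(r)$ is identified with the $n\times L$ matrix of the endowments of the first $n$ consumers. We write $\omega=(\alpha,z)$, where $\alpha\in\R^{n\times q}$ and $z\in\R^n$ is the last column. Vectors are columns, and matrices carry the Euclidean (Frobenius) norm. The set of price-income equilibria is
\[
B(r)=\Bigl\{(p,w)\in\R^q_{++}\times\R^n:\ \sum_{i=1}^n f_i(p,w_i)+f_M\Bigl(p,P\cdot r-\sum_{i=1}^n w_i\Bigr)=r\Bigr\},
\]
and the equilibrium manifold is
\[
E(r)=\Phi^{-1}(B(r))\subset\R^q\times\R^{n\times L},\qquad
\Phi(p,\omega)=(p,\omega P)=(p,\alpha p+z).
\]
We give $E(r)$ the metric induced from $\R^q\times\R^{n\times L}=\R^{LM-1}$, which is the metric of \cite{LoiMatta2026}. An equilibrium is \emph{critical} if it is a critical point of the natural projection $\pi:E(r)\to\Omega(r)$, and \emph{regular} otherwise. We use three facts from \cite{Balasko1988}.
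\begin{itemize}
\item[(B1)] $B(r)$ is a smooth submanifold diffeomorphic to $\R^n$ (Corollary 5.2.4).
\item[(B2)] The map $\pi$ is proper, and a Pareto optimal $\omega$ has exactly one equilibrium price.
\item[(B3)] If every $\omega\in\Omega(r)$ has a unique equilibrium price, then $p$ is constant on $E(r)$ (Theorem 7.3.9).
\end{itemize}
Since $\Phi$ is a submersion, $E(r)$ has dimension $nL$ and codimension $q$. The \emph{fibre} over $b=(p,w)\in B(r)$ is the affine space $\{(p,\alpha,w-\alpha p):\alpha\in\R^{n\times q}\}$. In particular $E(r)$ is connected. The tangent space $\cV$ of the fibre consists of the vectors
\[
V_A=(0,A,-Ap),\quad A\in\R^{n\times q},\qquad\text{and}\qquad |V_A|^2\le\rho^2|A|^2 .
\]

Let $\II$ be the second fundamental form of $E(r)$ and $H=\tr\II$. For an orthonormal tangent basis $(E_a)$, the Gauss equation \cite[Chapter 6]{Carmo1992} gives the sectional, Ricci and scalar curvatures:
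\begin{equation}\label{eq:gauss}
\begin{aligned}
K(E_1,E_2)&=\langle\II(E_1,E_1),\II(E_2,E_2)\rangle-|\II(E_1,E_2)|^2,\\
\Ric(X,X)&=\langle\II(X,X),H\rangle-\sum_a|\II(X,E_a)|^2,\\
\Scal&=|H|^2-|\II|^2 .
\end{aligned}
\end{equation}
The parametrization $(b,\alpha)\mapsto(p,\alpha,w-\alpha p)$ of $E(r)$ is affine in $\alpha$. Hence \emph{on each fibre, $\Scal$ and $|H|^2$ are rational functions of $\alpha$}.

\section{The frame lemma and the limit lemma}\label{sec:lemmas}

Fix $b=(p,w)\in B(r)$ and let $k$ be the rank of $dp$ on $T_bB(r)$. Put
\[
\cP=dp\bigl(T_bB(r)\bigr)\subset\R^q,\qquad
\cK=\{s\in\R^n:(0,s)\in T_bB(r)\},\qquad \cY=\cK^\perp\subset\R^n .
\]
Then $\dim\cP=\dim\cY=k$, and there is a unique linear map $W:\cP\to\cY$ such that
\[
T_bB(r)=\{(\xi,W\xi+s):\xi\in\cP,\ s\in\cK\}.
\]
To the point $x$ of the fibre with coordinate $\alpha:\R^q\to\R^n$ we attach the linear maps
\[
Z=\rho^{-1}\bigl(W-\proj_{\cY}\alpha|_{\cP}\bigr),\qquad
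T=\proj_{\cK}\alpha|_{\cP},\qquad
C=\proj_{\cY}\alpha|_{\cP^\perp}.
\]
They come from three different blocks of $\alpha$. Therefore \emph{$Z$, $T$ and $C$ can be prescribed arbitrarily and independently by moving $x$ in the fibre}.

For $\xi\in\cP$, $s\in\cK$ and $y\in\cY$, set
\[
\hat\xi=(\xi,W\xi+T\xi),\qquad \hat s=(0,s),\qquad
\nu_y=(-W^\top y-C^\top y,\ y).
\]
The first two vectors are tangent to $B(r)$ and the third is normal to it. Let $h_y=\langle\II^{B(r)}(\cdot,\cdot),\nu_y\rangle$. None of these objects depends on $Z$.

Choose orthonormal bases $(e_j)$ of $\cP$ and $(y_j)$ of $\cY$ with $Ze_j=\sigma_jy_j$. They exist by the singular value decomposition, and we allow $\sigma_j$ to have either sign. Let $(s_\mu)$ be an orthonormal basis of $\cK$. For $\xi\in\R^q$ and $\zeta\in\R^n$ write $[\xi,\zeta]=(\xi,\rho^{-1}\zeta P^\top)$. This identifies $\R^q\oplus\R^n$ isometrically with the orthogonal complement of $\cV$ in $\R^{LM-1}$. Define
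\[
c_j=(1+\sigma_j^2)^{-1/2},\qquad
X_j=c_j[e_j,\sigma_jy_j],\qquad Y_\mu=[0,s_\mu],\qquad N_j=c_j[-\sigma_je_j,y_j].
\]

We call $b$ a \emph{point of constant rank} if the rank of $dp$ is constant near $b$. In that case $p$ maps a small neighbourhood of $b$ submersively onto a connected $k$-dimensional submanifold $\Sigma\subset\R^q$, whose tangent space at $p$ is $\cP$. In any open subset of $B(r)$, the points where the rank is largest are points of constant rank.

\begin{lemma}[Frame lemma]\label{lem:frame}
The vectors $X_j,Y_\mu$ form an orthonormal basis of the orthogonal complement of $\cV$ in $T_xE(r)$. The normal space at $x$ is the orthogonal sum of $\{[a,0]:a\in\cP^\perp\}$ and the span of the orthonormal vectors $N_j$. Moreover $\II(V_A,V_{A'})=\II(V_A,Y_\mu)=0$, and
\begin{align}
\II(V_A,X_j)&=-\rho^{-1}c_j\sum_l c_l\,(y_l^\top Ae_j)\,N_l,\label{eq:VX}\\
\langle\II(X_i,X_j),N_l\rangle&=c_ic_jc_l\Bigl(\rho^{-1}h_{y_l}(\hat e_i,\hat e_j)
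-\rho^{-2}\bigl(\delta_{il}\sigma_i\,p\cdot e_j+\delta_{jl}\sigma_j\,p\cdot e_i\bigr)\Bigr),\label{eq:XX}\\
\langle\II(X_j,Y_\mu),N_l\rangle&=c_jc_l\,h_{y_l}(\hat e_j,\hat s_\mu),\label{eq:XY}\\
\langle\II(Y_\mu,Y_{\mu'}),N_l\rangle&=c_l\,\rho\,h_{y_l}(\hat s_\mu,\hat s_{\mu'}).\label{eq:YY}
\end{align}
If $b$ is a point of constant rank, then for $a\in\cP^\perp$ and $X,X'\in T_xE(r)$,
\begin{equation}\label{eq:Sigma}
\langle\II(X,X'),[a,0]\rangle=a\cdot\II^\Sigma\bigl(dp(X),dp(X')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $d\Phi(\dot p,\dot\omega)=(\dot p,\alpha\dot p+\dot\omega P)$. Hence $\ker d\Phi=\cV$ and
\[
d\Phi[\xi,\zeta]=(\xi,\alpha\xi+\rho\zeta),\qquad
d\Phi^\top(\lambda,\eta)=[\lambda+\alpha^\top\eta,\rho\eta].
\]
For $\xi\in\cP$ and $y\in\cY$, the definitions give $\alpha\xi=(W-\rho Z+T)\xi$ and $\alpha^\top y=(W-\rho Z)^\top y+C^\top y$. Consequently
\begin{equation}\label{eq:push}
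d\Phi X_j=c_j\hat e_j,\qquad d\Phi Y_\mu=\rho\,\hat s_\mu,\qquad
N_l=\rho^{-1}c_l\,d\Phi^\top\nu_{y_l},\qquad [a,0]=d\Phi^\top(a,0).
\end{equation}
Thus $X_j,Y_\mu$ are tangent to $E(r)$, while $N_l$ and $[a,0]$, $a\in\cP^\perp$, are normal. The orthogonality relations are immediate, and a dimension count gives the first two assertions.

Let $x(\cdot)$ be a curve in $E(r)$ with velocity $X=(\dot p,\dot\alpha,\dot z)$. The acceleration of its image in $B(r)$ is $d\Phi(\ddot x)+(0,2\dot\alpha\dot p)$. Pair this with a normal vector $\nu=(\lambda,\eta)$ of $B(r)$ and polarize, writing $X'=(\dot p',\dot\alpha',\dot z')$:
\begin{equation}\label{eq:master}
\langle\II(X,X'),d\Phi^\top\nu\rangle
=\langle\II^{B(r)}(d\Phi X,d\Phi X'),\nu\rangle-\eta^\top(\dot\alpha\,\dot p'+\dot\alpha'\dot p).
\end{equation}
For $V_A$ we have $\dot p=0$ and $\dot\alpha=A$. For $[\xi,\zeta]$ we have $\dot p=\xi$ and $\dot\alpha=\rho^{-1}\zeta p^\top$. Substituting these and \eqref{eq:push} into \eqref{eq:master}, and using $y_l\cdot s_\mu=0$, gives the two vanishing statements and \eqref{eq:VX}--\eqref{eq:YY}.

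Finally, at a point of constant rank the price component of the curve lies in $\Sigma$. Hence $\langle\ddot x,[a,0]\rangle=a\cdot\ddot p=a\cdot\II^\Sigma(\dot p,\dot p)$, which is \eqref{eq:Sigma}.
\end{proof}

Now let $b$ be a point of constant rank $k\ge1$. Choose unit vectors $e\in\cP$ and $y\in\cY$, and arbitrary maps $T$ and $C$. From these data we form
\begin{equation}\label{eq:data}
\begin{gathered}
\beta=p\cdot e,\qquad \gamma=\II^\Sigma(e,e),\qquad m=\rho^{-1}h_y(\hat e,\hat e),\qquad
\ell(\sigma)=m-2\rho^{-2}\beta\sigma,\\
Q=\bigl(\rho\,h_y(\hat s_\mu,\hat s_{\mu'})\bigr)_{\mu,\mu'},\qquad \tau=\tr Q,\qquad
R=\sum_\mu h_y(\hat e,\hat s_\mu)^2+\frac{\rho^2-\beta^2}{\rho^4}.
\end{gathered}
\end{equation}
Note that $R>0$, because $\rho^2-\beta^2\ge1$. If $\cK=0$, we set $\tau=|Q|=0$.

\begin{lemma}[Limit lemma]\label{lem:limit}
For $\sigma\in\R$ put $\kappa=(1+\sigma^2)^{-1}$ and
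\begin{align}
S_\infty(\sigma)&=\kappa\,(\tau^2-|Q|^2)+2\kappa^2\bigl(\tau\ell(\sigma)-R\bigr),\label{eq:Sinf}\\
H_\infty(\sigma)&=\kappa\,\bigl(\tau+\kappa\ell(\sigma)\bigr)^2+\kappa^2|\gamma|^2.\label{eq:Hinf}
\end{align}
Then $(S_\infty(\sigma),H_\infty(\sigma))$ is a limit of values of $(\Scal,|H|^2)$ on the fibre over $b$. Furthermore, $Q$ and $R$ do not depend on $C$, and if $\gamma\neq0$ then $m$ takes every real value as $C$ varies.
\end{lemma}

\begin{proof}
Complete $e_1=e$ and $y_1=y$ to orthonormal bases of $\cP$ and $\cY$. Keep $T$ and $C$ fixed, and define $Z$ by $Ze_j=\sigma_jy_j$. Take $\sigma_1=\sigma$ and let $\sigma_2,\dots,\sigma_k\to\infty$; if $k=1$, no limit is needed. For $j\ge2$ we have $c_j\to0$ and $c_j^2\sigma_j\to0$. So every component in Lemma \ref{lem:frame} that involves an $X_j$ or an $N_j$ with $j\ge2$ tends to zero.

The other components stay constant. Along $N_1$ they are
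\[
\begin{gathered}
\kappa^{3/2}\ell(\sigma)\ \text{ on }(X_1,X_1),\qquad
\kappa\,h_y(\hat e,\hat s_\mu)\ \text{ on }(X_1,Y_\mu),\\
\kappa^{1/2}Q_{\mu\mu'}\ \text{ on }(Y_\mu,Y_{\mu'}),\qquad
-\kappa\rho^{-1}y^\top Ae\ \text{ on }(V_A,X_1).
\end{gathered}
\]
Along $\cP^\perp$ the only one is $\kappa\gamma$, on $(X_1,X_1)$.

The space $\cV$ consists of the endowment variations whose rows are orthogonal to $P$. Hence the functional $V_A\mapsto y^\top Ae$ has squared norm $|\proj_{P^\perp}(e,0)|^2=1-\beta^2/\rho^2$. Taking the trace and the sum of squares, we obtain
\[
|H|^2\to H_\infty(\sigma),\qquad
|\II|^2\to\kappa|Q|^2+2\kappa^2R+\kappa^3\ell(\sigma)^2+\kappa^2|\gamma|^2 .
\]
By \eqref{eq:gauss}, $\Scal\to S_\infty(\sigma)$.

The vector $C^\top y$ is an arbitrary element of $\cP^\perp$. As in the proof of \eqref{eq:Sigma},
\[
h_y=h_y|_{C=0}-(C^\top y)\cdot\II^\Sigma(dp\,\cdot\,,dp\,\cdot\,).
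\]
Since $dp(\hat s)=0$, $dp(\hat e)=e$ and $\gamma\in\cP^\perp$, the last assertions follow.
\end{proof}

\section{Ricci curvature and constant prices}\label{sec:ricci}

We measure the sensitivity of the price at $x\in E(r)$ by
\[
\vartheta(x)=\max\{|dp(X)|:X\in T_xE(r),\ |X|=1\}\in[0,1].
\]
The equality $\vartheta(x)=1$ says that some nonzero tangent vector has zero endowment component. It therefore holds exactly at the critical equilibria. Near a regular equilibrium, $E(r)$ is the graph of a price selection $p^*(\omega)$, and $\vartheta^2=\|Dp^*\|^2/(1+\|Dp^*\|^2)$ in the operator norm.

\begin{theorem}\label{thm:gap}
At every $x\in E(r)$,
\begin{equation}\label{eq:identity}
\min_{|A|=1}\Ric(V_A,V_A)=-\frac{\vartheta(x)^4}{1+|p|^2}.
\end{equation}
Some unit tangent vector at $x$ has Ricci curvature at most $-\vartheta(x)^4(1+|p|^2)^{-2}$, and some tangent plane has sectional curvature at most the same number.

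If the Ricci curvature of $E(r)$, or its sectional curvature, is everywhere greater than $-(1+|p|^2)^{-2}$, then the equilibrium price is constant.
\end{theorem}

\begin{proof}
If $k=0$ at $b=\Phi(x)$, then $\vartheta(x)=0$ and $\II(V_A,\cdot)=0$ by Lemma \ref{lem:frame}. The pointwise assertions then follow from \eqref{eq:gauss}.

Let $k\ge1$. We have $dp(X_j)=c_je_j$, and $dp$ vanishes on $\cV$ and on the $Y_\mu$. Hence $\vartheta(x)=\max_jc_j$, and we may assume $\vartheta(x)=c_1$. By \eqref{eq:gauss} and Lemma \ref{lem:frame},
\[
\Ric(V_A,V_A)=-\rho^{-2}\sum_{j,l}c_j^2c_l^2\,(y_l^\top Ae_j)^2\ \ge\ -\rho^{-2}c_1^4|A|^2,
\]
with equality for $A=y_1e_1^\top$. This proves \eqref{eq:identity}. For this $A$, the unit vector $V=V_A/|V_A|$ satisfies
\[
K(V,X_1)=\Ric(V,V)=-\frac{c_1^4}{\rho^2|V_A|^2}\le-\frac{\vartheta(x)^4}{\rho^4}.
\]

Finally, if the price is not constant, then $k\ge1$ at some $b$. The fibre over $b$ contains a point with $Z=0$. At that point $\vartheta=1$, so both curvatures take a value at most $-\rho^{-4}$.
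\end{proof}

Because \eqref{eq:identity} is pointwise, it also applies to a restricted set of economies.

\begin{corollary}\label{cor:domain}
Let $D\subset\Omega(r)$ be a connected set containing a Pareto optimum. The following are equivalent:
\begin{enumerate}
\item every economy in $D$ has exactly one equilibrium, and this equilibrium is regular;
\item at every point of $\pi^{-1}(D)$, one has $\Ric(V_A,V_A)>-|A|^2/(1+|p|^2)$ for all $A\ne0$.
\end{enumerate}
Both hold if the Ricci curvature, or the sectional curvature, exceeds $-(1+|p|^2)^{-2}$ on $\pi^{-1}(D)$.
\end{corollary}

\begin{proof}
By \eqref{eq:identity}, condition 2 says that $\vartheta<1$ on $\pi^{-1}(D)$, that is, that $D$ consists of regular values of $\pi$. By Theorem \ref{thm:gap}, either of the last two bounds also forces $\vartheta<1$ there. Since $\pi$ is proper, the number of equilibria is finite and locally constant on the set of regular values. It is thus constant on $D$, and it equals one by (B2). Conversely, condition 1 includes regularity.
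\end{proof}

\begin{remark}
Theorem \ref{thm:gap} contains \cite[Theorem 1]{LoiMatta2026}, and shows that Ricci-flatness or nonnegative Ricci curvature is enough. Its threshold does not depend on preferences. When $M=2$, the formula for $\Ric(V_A,V_A)$ can also be derived from the curvature computation in \cite{LMU2022}.
\end{remark}

\section{Scalar curvature, minimality and constant prices}\label{sec:weingarten}

In \eqref{eq:Sinf}, the negative term $-R$ competes with terms of either sign, so the argument of the previous section does not apply to $\Scal$. We look instead at the pole of $S_\infty$ and $H_\infty$ at $\sigma=\mathrm i$.

\begin{theorem}\label{thm:weingarten}
Let $U\subset E(r)$ be open, and suppose that
\[
d\Scal\wedge\, d|H|^2=0\qquad\text{on }U.
\]
Then the equilibrium price is locally constant on $U$. This applies in particular if $\Scal$, $|H|$ or $|\II|$ is constant on $U$.
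\end{theorem}

\begin{proof}
Suppose that $dp\ne0$ somewhere in $U$. After shrinking $U$, we may assume that $dp$ has constant rank $k\ge1$ on the open set $O=\Phi(U)\subset B(r)$.

\medskip\noindent\emph{Step 1. After shrinking $O$, there is a nonzero real polynomial $\Psi$ such that $\Psi(\Scal,|H|^2)=0$ on $\Phi^{-1}(O)$.}

Assume first that the derivative of $\Scal$ along the fibres vanishes throughout $U$. By rationality, $\Scal$ is constant on each fibre over $O$. By Lemma \ref{lem:limit} this constant equals $S_\infty(\sigma)$ for every $\sigma$, and $S_\infty(\sigma)\to0$ as $\sigma\to\infty$. So $\Scal=0$ on $\Phi^{-1}(O)$, and we take $\Psi(\mathsf s,\mathsf h)=\mathsf s$.

Otherwise there are a point $x_0\in U$ and a line through $x_0$, inside its fibre, along which $\Scal$ has nonzero derivative at $x_0$. Using $\Scal$ as a local coordinate, the hypothesis gives $|H|^2=\varphi(\Scal)$ near $x_0$ for some smooth function $\varphi$. On the line, $\Scal$ and $|H|^2$ are rational functions of one variable, so they satisfy a relation $\Psi(\Scal,|H|^2)=0$ with $\Psi\neq0$. It follows that $\Psi(\mathsf s,\varphi(\mathsf s))=0$ for $\mathsf s$ near $\Scal(x_0)$. The relation therefore holds on a neighbourhood of $x_0$ in $E(r)$. By rationality it holds on every fibre meeting that neighbourhood.

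\medskip
Shrink $O$ once more, so that $\Sigma=p(O)$ is a connected submanifold. For data as in \eqref{eq:data} with $b\in O$, put
\[
\ell_*=\ell(\mathrm i)=m-2\mathrm i\rho^{-2}\beta,\qquad
J=\frac{\ell_*^4}{(\tau\ell_*-R)^3},
\]
where $J$ is defined whenever $\tau\ell_*\ne R$.

\medskip\noindent\emph{Step 2. As $b,e,y,T,C$ vary, $J$ takes only finitely many values.}

By Lemma \ref{lem:limit}, $\Psi(S_\infty(\sigma),H_\infty(\sigma))=0$ for all real $\sigma$. Give $\mathsf s$ weight $2$ and $\mathsf h$ weight $3$. Let $d$ be the largest weight of a monomial of $\Psi$, and let $\Psi_0$ be the part of $\Psi$ of weight $d$. The functions $(1+\sigma^2)^2S_\infty$ and $(1+\sigma^2)^3H_\infty$ are polynomials in $\sigma$, with values $2(\tau\ell_*-R)$ and $\ell_*^2$ at $\sigma=\mathrm i$. Multiplying the relation by $(1+\sigma^2)^d$ and setting $\sigma=\mathrm i$, we get
\[
\Psi_0\bigl(2(\tau\ell_*-R),\,\ell_*^2\bigr)=0 .
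\]
If $\tau\ell_*\ne R$, choose $\lambda\in\mathbb C$ with $\lambda^2=2(\tau\ell_*-R)$. By weighted homogeneity, $\ell_*^2/\lambda^3$ is a root of $\Psi_0(1,\cdot)$. This polynomial is nonzero, since distinct monomials of $\Psi_0$ have distinct degrees in $\mathsf h$. Hence $J=8(\ell_*^2/\lambda^3)^2$ lies in a finite set that depends only on $\Psi$.

\medskip\noindent\emph{Step 3. $\Sigma$ is an open subset of an affine subspace.}

Suppose that $\gamma\ne0$ for some $b$ and $e$. By varying $C$ we can let $m\to\infty$ with $\tau$, $R$ and $\beta$ fixed. Then $J$ is defined for large $m$ and $|J|\to\infty$, contrary to Step 2. So $\II^\Sigma=0$.

\medskip
Fix a unit vector $e$ tangent to $\Sigma$, and an open segment $I\subset\Sigma$ parallel to $e$ on which $\beta=p\cdot e\ne0$. From now on $b\in O$ has its price in $I$, the unit vector $y\in\cY$ is arbitrary, and $C=0$. Then $J$ is always defined. Indeed, $\tau\ell_*-R$ equals $-R<0$ if $\tau=0$, and has nonzero imaginary part if $\tau\ne0$.

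\medskip\noindent\emph{Step 4. For such data, $\tau=0$ and $R=(\rho^2-\beta^2)/\rho^4$.}

Let $s\in\cK$ and choose $T$ with $Te=ts$, $t\in\R$. Writing $e^0=(e,We)$, we have $\hat e=e^0+t\hat s$, so
\[
\rho m=h_y(e^0,e^0)+2t\,h_y(e^0,\hat s)+t^2h_y(\hat s,\hat s),\qquad R=O(t^2)\quad(t\to\infty),
\]
while $\tau$ does not depend on $t$. If $h_y(\hat s,\hat s)\ne0$, the numerator of $J$ grows like $t^8$ and the denominator is $O(t^6)$, contrary to Step 2. Hence $Q=0$ and $\tau=0$. Now $R$ does not depend on $t$, and $J=-\ell_*^4/R^3$ can be bounded only if $h_y(e^0,\hat s)=0$. Since $s$ is arbitrary, the sum in the definition of $R$ vanishes.

\medskip\noindent\emph{Step 5. Conclusion.}

The number $\delta=\rho^2-\beta^2\ge1$ is constant along $I$, and Step 4 gives $J=-(\rho^3\ell_*)^4/\delta^3$. By Step 2, $\rho^3\ell_*$ takes finitely many values as the price runs through $I$. But its imaginary part is
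\[
-2\rho\beta=-2\beta\sqrt{\delta+\beta^2},
\]
a strictly decreasing function of $\beta$, and $\beta$ ranges over an interval. This contradiction shows that $dp=0$ on $U$. The last assertion of the theorem follows, using $|\II|^2=|H|^2-\Scal$.
\end{proof}

For the uniform distribution, the entropy of a piece of $E(r)$ is the logarithm of its volume. The \emph{minimal entropy property} of \cite{LoiMatta2021} asks that every point have a neighbourhood of least entropy among the submanifolds through that point with the same boundary. As shown there, this property implies that $E(r)$ is minimal, and it holds when the price is constant.

\begin{corollary}\label{cor:equiv}
For all $L\ge2$ and $M\ge2$, the following are equivalent:
\begin{enumerate}
\item every economy in $\Omega(r)$ has a unique normalized equilibrium price;
\item the Ricci curvature of $E(r)$ is everywhere greater than $-(1+|p|^2)^{-2}$;
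\item $E(r)$ has constant scalar curvature;
\item $E(r)$ is minimal;
\item $d\Scal\wedge\,d|H|^2=0$ on $E(r)$;
\item $E(r)$ has the minimal entropy property for the uniform distribution.
\end{enumerate}
\end{corollary}

\begin{proof}
Under condition 1, (B3) shows that $E(r)=\{p\}\times\Omega(r)$ is an affine subspace, so all the other conditions hold. Conversely, 6 implies 4, and each of 3 and 4 implies 5. By Theorems \ref{thm:gap} and \ref{thm:weingarten} and the connectedness of $E(r)$, each of 2 and 5 makes the price constant. A constant equilibrium price is unique.
\end{proof}

\begin{remark}
The equivalence of 1 and 6 is the conjecture of \cite{LoiMatta2021}. Conditions 3, 4 and 5 need only be assumed on an open set that meets every fibre, such as an arbitrarily thin neighbourhood of the no-trade equilibria.
\end{remark}

\section{Nonnegative scalar curvature and constant prices when \texorpdfstring{$M\le3$}{M<=3}}\label{sec:nonneg}

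The limit lemma also shows how little freedom the inequality $\Scal\ge0$ leaves to the price.

\begin{theorem}\label{thm:nonneg}
Suppose that $\Scal\ge0$ on $E(r)$. If $M\le3$, the equilibrium price is constant, and hence unique. For any $M$, the rank of $dp$ is at most one, and near each point where $dp\ne0$ the price moves along a straight line.
\end{theorem}

\begin{proof}
Assume that the price is not constant, and let $b$ be a point of constant rank $k\ge1$. By Lemma \ref{lem:limit}, $S_\infty(\sigma)\ge0$ for all $\sigma$ and all choices of the data.

If $\tau=0$, then $S_\infty=-\kappa|Q|^2-2\kappa^2R<0$. So $\tau\ne0$ for every unit vector $y\in\cY$. Since $\tau$ is linear in $y$, this forces $k=1$. Applying this where the rank is largest, we see that the rank is at most one everywhere. In particular every point with $dp\neq0$ is a point of constant rank.

If $\gamma\ne0$, then varying $C$ lets $\tau m\to-\infty$ with $Q$ and $R$ fixed, and $S_\infty(0)$ becomes negative. Hence $\gamma=0$ at all such points, and $\Sigma$ is a segment.

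We may therefore choose $b$ with $\beta\ne0$. Then $\tau\ell(\sigma)$ is a nonconstant affine function of $\sigma$, so $\tau\ell(\sigma)-R<0$ for some $\sigma$. By \eqref{eq:Sinf}, we must have $\tau^2>|Q|^2$. This is impossible for a matrix of size at most one. Thus $\dim\cK=n-1\ge2$, that is, $M\ge4$.
\end{proof}

\section{Sharpness and multiple equilibria}\label{sec:examples}

Neither the strict inequality in Theorem \ref{thm:gap} nor the restriction $M\le3$ in Theorem \ref{thm:nonneg} can be relaxed.

\begin{theorem}\label{thm:examples}
Let $L\ge2$ and $r\in\R^L$. There are utility functions satisfying the assumptions of Section \ref{sec:setup}, for which some economy in $\Omega(r)$ has more than one equilibrium price, in each of the following situations.
\begin{itemize}
\item[(a)] $M\ge2$ is arbitrary, and the Ricci and sectional curvatures of $E(r)$ are everywhere at least $-(1+|p|^2)^{-2}$.
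\item[(b)] $M\ge4$ is arbitrary, and $E(r)$ is complete with $\Scal>0$ everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
By (B3), it suffices to obtain the stated geometry with a nonconstant price. Replacing $u_M(x)$ by $u_M(x-r)$ turns $E(0)$ into $E(r)$ without changing it as a subset of $\R^{LM-1}$. So we may assume $r=0$.

\medskip\noindent\emph{The preferences.}
Let $0<\varepsilon\le1$, and let $\chi_1,\dots,\chi_M:\R\to\R$ be smooth functions whose derivatives lie between two positive constants. Put $\mathbf e=q^{-1/2}(1,\dots,1)\in\R^q$ and
\[
g(\xi)=\sqrt q\,(\xi_1\cdots\xi_q)^{1/q}\,\xi_L,\qquad \xi\in\R^L_{++}.
\]
For a bundle $x\in\R^L$, define $u_i(x)$ as the number $v$ such that
\[
\xi=x/\varepsilon-\bigl(\chi_i(v)\mathbf e,\,v\bigr)\in\R^L_{++}\qquad\text{and}\qquad g(\xi)=M^{-2}.
\]
The first condition holds for $v$ in a half-line $(-\infty,v_*)$. On this half-line $g(\xi)$ decreases from $+\infty$ to $0$ with negative derivative. So $u_i$ is well defined, and by the implicit function theorem it is smooth with positive partial derivatives. It is clearly onto. Its upper contour sets are translates of the Cobb--Douglas set $\varepsilon\{g\ge M^{-2}\}$. Hence all the assumptions of Section \ref{sec:setup} hold.

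The demand of consumer $i$ is $\varepsilon\bigl((\chi_i(v_i)\mathbf e,v_i)+\xi(p)\bigr)$. Here $v_i$ is the utility attained, and $\xi(p)$ is determined by $g(\xi)=M^{-2}$ and $qp_a\xi_a=\xi_L$ for $a\le q$. Clearing of the first $q$ markets forces $\xi_1=\dots=\xi_q$, and so $p=t\mathbf e$ for some $t>0$. At such a price $\xi(p)=M^{-1}(t^{-1/2}\mathbf e,t^{1/2})$. The budget equations are then
\begin{equation}\label{eq:budget}
t\chi_i(v_i)+v_i+\frac{2\sqrt t}{M}=\frac{w_i}{\varepsilon}\quad(i=1,\dots,M),\qquad w_M=-\sum_{i=1}^nw_i,
\end{equation}
and they determine each $v_i$ as a smooth function of $(t,w_i)$. The markets clear if and only if
\begin{equation}\label{eq:clear}
\sum_{i=1}^M\chi_i(v_i)+t^{-1/2}=0,\qquad \sum_{i=1}^Mv_i+t^{1/2}=0 .
\end{equation}
Summing \eqref{eq:budget} gives Walras's law: $t$ times the first left-hand side in \eqref{eq:clear}, plus the second, is zero.

These equations do not involve $L$, and $w=t\,\alpha\mathbf e+z$. Splitting the rows of $\alpha$ along $\mathbf e$ and $\mathbf e^\perp$ shows that $E(0)$ is the Riemannian product of the corresponding two-good manifold with $\R^{n(q-1)}$. Also $|p|=t$. It is thus enough to treat $L=2$, where $\alpha\in\R^n$ and $w=t\alpha+z$.

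\medskip\noindent\emph{Proof of (a).}
Take $\varepsilon=1$, $\chi_1(v)=2v$, and $\chi_i(v)=v$ for $i\ge2$. By Walras's law, \eqref{eq:clear} holds if and only if its two left-hand sides are equal. This means $v_1=t^{1/2}-t^{-1/2}$, or equivalently
\[
w_1=\phi(t):=(2t+1)(t^{1/2}-t^{-1/2})+2\sqrt t/M .
\]
So $E(0)$ is the product of a Euclidean space with the surface $z_1=\phi(t)-t\alpha_1$, $t>0$, on which the price is not constant. The Gaussian curvature of this surface is
\[
-\bigl(1+t^2+(\phi'(t)-\alpha_1)^2\bigr)^{-2}\ \ge\ -(1+t^2)^{-2}.
\]
The Ricci and sectional curvatures of the product lie between this Gaussian curvature and zero.

\medskip\noindent\emph{Proof of (b).}
Give all consumers the function
\[
\chi(v)=2v+\psi(v),\qquad \psi(v)=\int_0^v\arctan\theta\,d\theta .
\]
Then $2/5<\chi'<4$ and $\chi''(v)=(1+v^2)^{-1}$. Also $\psi\ge0$ and $\psi(v)\ge(|v|-1)/2$. On $E(0)$, the equations \eqref{eq:clear} give $\sum_i\psi(v_i)=2t^{1/2}-t^{-1/2}$. Hence $t\ge1/2$ and $|v_i|\le1+4\sqrt t$. In particular $E(0)$ is closed in its Euclidean ambient space, and so it is complete.

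Write $\chi_i'=\chi'(v_i)$, $\chi_i''=\chi''(v_i)$ and $D_i=t\chi_i'+1$. The constants $C_0,C_1,C_2>0$ below depend only on $M$. The preceding bounds give, on $E(0)$,
\begin{equation}\label{eq:bounds}
t\ge\tfrac12,\qquad \tfrac25\,t\le D_i\le6t,\qquad t\chi_i''\ge C_0 .
\end{equation}

By Walras's law, $E(0)$ is the zero set of
\[
G(t,\alpha,z)=-\sum_{i=1}^Mv_i-\sqrt t .
\]
Put $\alpha_M=-\sum_{i\le n}\alpha_i$. Differentiating \eqref{eq:budget} once and twice along a straight line with velocity $X=(\dot t,\dot\alpha,\dot z)$, we get
\begin{align}
D_i\dot v_i&=\frac{\dot w_i}{\varepsilon}-\Bigl(\chi(v_i)+\frac{1}{M\sqrt t}\Bigr)\dot t,\label{eq:first}\\
-D_i\ddot v_i&=t\chi_i''\dot v_i^2+2\chi_i'\,\dot t\,\dot v_i-\frac{\dot t^2}{2Mt^{3/2}}-\frac{2\,\dot t\,\dot\alpha_i}{\varepsilon}.\label{eq:second}
\end{align}
The gradient of $G$ does not vanish on $E(0)$. Indeed, if $\partial G/\partial z=0$, then \eqref{eq:first} shows that all $D_i$ are equal, and hence so are all $v_i$. Then $\chi(v_i)=-1/(M\sqrt t)$ by \eqref{eq:clear}. Since $\sum_{i=1}^M\alpha_i=0$, \eqref{eq:first} now gives $\partial G/\partial t=-1/(2\sqrt t)\ne0$.

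Completing the square in \eqref{eq:second}, we write the Hessian of $G$ as $\mathcal Q_++\mathcal Q_0$, where
\begin{align*}
\mathcal Q_+(X)&=\sum_{i=1}^M\frac{t\chi_i''}{D_i}\Bigl(\dot v_i+\frac{\chi_i'\,\dot t}{t\chi_i''}\Bigr)^2\ \ge0,\\
\mathcal Q_0(X)&=\frac{\dot t^2}{4t^{3/2}}-\sum_{i=1}^M\frac1{D_i}\Bigl(\frac{(\chi_i')^2\,\dot t^2}{t\chi_i''}+\frac{\dot t^2}{2Mt^{3/2}}+\frac{2\,\dot t\,\dot\alpha_i}{\varepsilon}\Bigr).
\end{align*}
By \eqref{eq:bounds} and $\varepsilon\le1$,
\[
|\mathcal Q_0(X)|\le\eta\,|X|^2,\qquad \eta=\frac{C_1}{\varepsilon t}.
\]
Consider the $n$-dimensional space of vectors $X=(0,t\zeta,\zeta)$, $\zeta\in\R^n$. For them $|X|=\rho|\zeta|$, and \eqref{eq:first} gives $\dot v_i=\rho^2\zeta_i/(\varepsilon D_i)$ for $i\le n$. Using \eqref{eq:bounds} and $\rho\ge t$, we find
\[
\mathcal Q_+(X)\ge\sum_{i=1}^n\frac{t\chi_i''\,\rho^4\zeta_i^2}{\varepsilon^2D_i^3}\ge\frac{C_2}{\varepsilon^2t}\,|X|^2 .
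\]
This space meets the tangent hyperplane of $E(0)$ in a subspace of dimension at least $n-1\ge2$. This is where $M\ge4$ is used.

Let $\mu_1\ge\dots\ge\mu_{2n}$ be the eigenvalues of the Hessian of $G$ restricted to the tangent hyperplane. By the min-max principle,
\[
\mu_{2n}\ge-\eta,\qquad \mu_2\ge\frac{C_2}{\varepsilon^2t}-\eta .
\]
Choose $\varepsilon$ so small that $C_2/\varepsilon>\bigl(1+\binom{2n}{2}\bigr)C_1$. Then $\mu_2>\binom{2n}{2}\eta$ at every point of $E(0)$. Each product $\mu_i\mu_j$ is at least $-\mu_1\eta$, so \eqref{eq:gauss} yields
\[
\Scal=\frac{2}{|\nabla G|^2}\sum_{i<j}\mu_i\mu_j\ \ge\ \frac{2\mu_1}{|\nabla G|^2}\Bigl(\mu_2-\binom{2n}{2}\eta\Bigr)>0 .
\]
In particular $E(0)$ is not flat, and the price is not constant.
\end{proof}

\begin{remark}
By Theorems \ref{thm:nonneg} and \ref{thm:examples}, for any number of goods, $\Scal\ge0$ characterizes uniqueness for all preferences if and only if $M\le3$. With four or more consumers, Corollary \ref{cor:equiv} shows that multiplicity still forces the scalar curvature to vary, although it need not be negative anywhere.
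\end{remark}

\end{document}
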